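\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exa}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\def\<{\langle} \def\>{\rangle}
\def\d{\mathrm d} \def\E{\mathbb E} \def\P{\mathbb P}
\def\R{\mathbb R} \def\N{\mathbb N} \def\F{\mathcal F}
\def\C{\mathcal C} \def\ep{\varepsilon} \def\one{\mathbf 1}
\allowdisplaybreaks

\title{\bf SPDE with Locally Monotone Coefficients and Drifts of Arbitrary Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve stochastic evolution equations in a Gelfand triple under hemicontinuity, coercivity and a local monotonicity condition whose constant depends on both arguments. A drift that does not depend on $(t,\omega)$ may grow arbitrarily fast. For other drifts the customary polynomial bound is replaced by a weaker inequality, which compares the drift at two different times. The embedding need not be compact, the noise may depend on the gradient, and the data need no moments. The solution is unique among those that satisfy It\^o's formula for the squared norm. Under polynomial growth, and for odd autonomous drifts, every solution satisfies this formula. The result extends the existence and uniqueness theorems of Liu--R\"ockner and R\"ockner--Shang--Zhang. We apply it to Burgers type equations with exponential nonlinearities and to fluids with a measurable power-law exponent, on arbitrary domains.
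\end{abstract}

\section{Introduction}

Throughout, $H$ is a separable Hilbert space with inner product $(\cdot,\cdot)$ and norm $|\cdot|$, and $V$ is a reflexive Banach space with a continuous dense embedding in $H$. This gives the Gelfand triple
$$V\subset H\equiv H^*\subset V^*,$$
whose duality $\<\cdot,\cdot\>$ extends $(\cdot,\cdot)$. Both $V$ and $V^*$ are separable. We fix a filtered probability space $(\Omega,\F,\F_t,\P)$ satisfying the usual conditions and a cylindrical Wiener process $W$ on a separable Hilbert space $U$. The Hilbert--Schmidt space $L_2(U;H)$ carries the inner product $(\cdot,\cdot)_2$ and the norm $\|\cdot\|_2$. We study the equation
\begin{equation}\label{SEE}
\d X_t=A(t,X_t)\,\d t+B(t,X_t)\,\d W_t,\qquad t\ge0,
\end{equation}
with progressively measurable coefficients
$$A:[0,\infty)\times\Omega\times V\to V^*,\qquad B:[0,\infty)\times\Omega\times V\to L_2(U;H).$$
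A point $(t,\omega)$ is often denoted by $z$.

Pardoux \cite{Par} and Krylov and Rozovskii \cite{KR} solved \eqref{SEE} for monotone coefficients by Minty's method \cite{Mi}. Liu and R\"ockner \cite{LR}, building on \cite{MS}, allowed the monotonicity constant to depend on one of the two arguments. Their theorem, recalled in the Appendix, was extended to generalized coercivity \cite{LR13}, to jump noise \cite{BLZ} and, under a stronger coercivity condition, to gradient noise \cite{NS}. Constants depending on both arguments were treated by Liu \cite{Liu} for deterministic equations, and by R\"ockner, Shang and Zhang \cite{RSZ} for multiplicative noise and non-random coefficients. These two papers need $V\subset H$ to be compact. Agresti and Veraar \cite{AV} need neither compactness nor moments, but they take $V$ to be a Hilbert space and the equation to be quasilinear and non-degenerate. This excludes, for instance, the $p$-Laplacian.

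All of these results bound $\|A(z,v)\|_{V^*}$, on balls of $H$, by a power of $\|v\|_V$. Other kinds of growth have been treated for monotone drifts with additional structure: an Orlicz type bound \cite{RRW}, gradient form \cite{Ge}, or divergence form \cite{MaS,GWWZ}.

This paper removes the growth condition for autonomous drifts and weakens it for all others. It also removes the compactness assumption from the theory of fully local monotonicity. To our knowledge the second point is new even under polynomial growth, and the first even for monotone coefficients.

The conditions are as follows. Let $f\ge1$ be a progressively measurable process with locally integrable paths. Let $N:[0,\infty)\to[0,\infty)$ satisfy $N(0)=0$ and $N(s)/s\to\infty$ as $s\to\infty$, and put $N^*(s)=\sup_{y\ge0}(sy-N(y))<\infty$. The usual choice is $N(s)=s^\alpha$ with $\alpha>1$. Define
$$Q(z,v)=2\<A(z,v),v\>+\|B(z,v)\|_2^2,\qquad G(z,v)=f(z)(2+|v|^2)-Q(z,v).$$
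We suppose that for every $R>0$ there is a constant $C_R>0$ such that the following hold for all $z,z'$ and all $u,v\in V$ with $|u|,|v|\le R$.
\begin{enumerate}
\item[$(H1)$] (Hemicontinuity) For each $w\in V$, the function $s\mapsto\<A(z,u+sv),w\>$ is continuous.
\item[$(H2)$] (Fully local monotonicity)
\begin{multline*}
2\<A(z,u)-A(z,v),u-v\>+\|B(z,u)-B(z,v)\|_2^2\\
\le C_R\big(G(z,u)+G(z,v)\big)|u-v|^2 .
\end{multline*}
\item[$(H3)$] (Coercivity) $Q(z,v)\le f(z)(1+|v|^2)$ and $N(\|v\|_V)\le C_RG(z,v)$.
\item[$(H4)$] (Dependence on $z$)
\begin{enumerate}
\item[(a)] Every point of $V$ has a neighbourhood $O$ in $V$ such that
$$\sup_z\sup_{w\in O}\,N^*\big(L\|A(z,w)\|_{V^*}\big)/f(z)<\infty\quad\text{for each }L>0.$$
\item[(b)] $-\<A(z,u),v\>-\<A(z',v),u\>\le C_R\big(G(z,u)+G(z',v)\big)$.
\end{enumerate}
\end{enumerate}

\begin{rem}
(1) The energy estimate controls the time integral of $G$. Under the usual coercivity condition one has $G\ge f+\theta\|v\|_V^\alpha$. Hence $(H2)$ includes the monotonicity conditions of \cite{LR} and \cite{RSZ}.

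(2) The usual growth condition implies $(H4)$. If $A$ does not depend on $z$, then $(H4)$ puts no limit on its growth. In that case (b) is equivalent to $\|B\|_2^2\le CG$ on balls of $H$. Part (a) then says that $A$ is locally bounded, which is automatic under the usual forms of $(H2)$. See Lemmas \ref{L1} and \ref{crit}.

(3) The coefficients may be given only on $[0,T]$, or may satisfy the conditions only outside a progressive null set. At the remaining points, define $A,B,f$ by their values at one fixed admissible point.
\end{rem}

\begin{defn}\label{def}
A continuous adapted $H$-valued process $X$ is a \emph{solution} of \eqref{SEE} if $X_t\in V$ for $\d t\otimes\P$-a.e.\ $(t,\omega)$ and, almost surely for all $t$, we have $\int_0^tG(s,X_s)\,\d s<\infty$ and
$$X_t=X_0+\int_0^tA(s,X_s)\,\d s+\int_0^tB(s,X_s)\,\d W_s\quad\text{in }V^*.$$
It is an \emph{energy solution} if, in addition,
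\begin{equation}\label{ito}
|X_t|^2=|X_0|^2+\int_0^tQ(s,X_s)\,\d s+2\int_0^t(X_s,B(s,X_s)\,\d W_s).
\end{equation}
\end{defn}

The integrals exist by Lemma \ref{L1}. Our main result is the following.

\begin{thm}\label{T1}
Assume $(H1)$--$(H4)$, and let $X_0$ be any $\F_0$-measurable $H$-valued random variable.
\begin{enumerate}
\item[(i)] Equation \eqref{SEE} has exactly one energy solution $X$ with initial value $X_0$.
\item[(ii)] For every $T$, the Galerkin approximations \eqref{gal} started at $P_kX_0$ converge to $X$ in probability in $C([0,T];H)$. So do the energy solutions started at $X_0^n$, whenever $X_0^n\to X_0$ in probability.
\item[(iii)] Suppose that $(H4)$(b) holds with the absolute value of its left side. Then every solution is an energy solution, so $X$ is unique among all solutions.
\item[(iv)] If $A$ and $B$ do not depend on $z$, then $X$ is a Markov process.
\end{enumerate}
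\end{thm}

For autonomous equations the hypotheses take a simple form.

\begin{cor}\label{C1}
Let $A:V\to V^*$ and $B:V\to L_2(U;H)$ be measurable, with $A$ hemicontinuous, and let $\alpha>1$ and $\theta,K>0$. Suppose that for every $R$ and all $u,v\in V$ with $|u|,|v|\le R$,
\begin{gather*}
2\<A(u)-A(v),u-v\>+\|B(u)-B(v)\|_2^2\le C_R(1+\|u\|_V^\alpha+\|v\|_V^\alpha)|u-v|^2,\\
2\<A(v),v\>+\|B(v)\|_2^2+\theta\|v\|_V^\alpha\le K(1+|v|^2),\\
\|B(v)\|_2^2\le C_R(1+\|v\|_V^\alpha).
\end{gather*}
Then (i), (ii) and (iv) hold. If $A$ is odd, the solution is unique among all solutions.
\end{cor}

The hypothesis of (iii) holds in the settings of \cite{LR} and \cite{RSZ}, so the restriction to energy solutions loses nothing there. We do not know whether \eqref{ito} is automatic without that hypothesis.

The proof has two main ingredients. The first is that $(H2)$ becomes bilinear once $u$ is replaced by $(1,u,|u|^2)$ and the coefficients are lifted in the same way. It therefore survives weak limits, even when each approximation carries its own exponential weight. This replaces compactness. The second is that we pair the drift at time $s$ with the solution at a nearby time $t$, symmetrically in $s$ and $t$, so that only the sum in $(H4)$(b) has to be estimated. This replaces the duality between $L^\alpha(V)$ and $L^{\alpha/(\alpha-1)}(V^*)$.

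Several of the tools are borrowed. Exponential weights in Minty's argument come from \cite{MS,LR}. Doubling the time variable goes back to Kru\v zkov \cite{Kr} and B\'enilan \cite{Be}. The stochastic cross term that it produces appears in \cite{FN}, and our regularized stochastic integrals are of the type studied in \cite{RV}. A bound on the single term $\<A(z,u),v\>$ by a coercivity functional is used in \cite{RRW}. The passage from weak convergence to convergence in measure is an extreme point argument in the spirit of \cite{Vi}.

\section{Proof of the main theorem}

Choose an orthonormal basis $\{e_i\}$ of $H$ whose span is a dense subspace of $V$. Put $H_k=\mathrm{span}\{e_1,\dots,e_k\}$ and $P_ky=\sum_{i\le k}\<y,e_i\>e_i$ for $y\in V^*$. Let $\tilde P_k$ be the projection onto the first $k$ vectors of an orthonormal basis of $U$. The Galerkin equation in $H_k$ is
\begin{equation}\label{gal}
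\d X_t=P_kA(t,X_t)\,\d t+\sigma_t\,\d W_t,\qquad \sigma_t=P_kB(t,X_t)\tilde P_k .
\end{equation}
We call its solutions \emph{solutions of level $k$}. Energy solutions are called solutions of level $\infty$, with $P_\infty$ and $\tilde P_\infty$ the identities. At every level,
\begin{equation}\label{en}
\d|X_t|^2=\big(Q(t,X_t)-r_t\big)\d t+2(X_t,\sigma_t\,\d W_t),\qquad r_t=\|B(t,X_t)\|_2^2-\|\sigma_t\|_2^2\ge0 .
\end{equation}
We omit $z$ when it is fixed. Generic constants $C$ may depend on $R$, but not on $z$ or on the level. By $(H3)$, $G\ge f\ge1$.

\begin{lem}\label{L1}
(1) For $u\in V$ with $|u|\le R$,
$$\|u\|_V+\|A(z,u)\|_{V^*}+\|B(z,u)\|_2^2+|Q(z,u)|\le CG(z,u).$$
Every point of $V$ has a neighbourhood on which $G(z,\cdot)\le Cf(z)$ for all $z$.

(2) Put $\kappa=2C_{2R}+1$. There is $c=c(R)>0$ such that for every $v\in V$ with $|v|\le R$ there is a constant $C_v$ with
\begin{equation}\label{strict}
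Q(z,u)-2\<A(z,u),v\>-\kappa G(z,u)|u-v|^2\le C_vf(z)-cG(z,u)
\end{equation}
for all $z$ and all $u\in V$ with $|u|\le R$.
\end{lem}

\begin{proof}
(1) We use Young's inequality $sy\le N(y)+N^*(s)$. With $(H3)$ it gives $\|u\|_V\le CG(u)$. With $(H4)$(a) it gives $\|A\|_{V^*}\le Cf$ locally in $V$, and hence $G\le Cf$ locally. The bound on $Q$ follows from the definition of $G$. Taking $z'=z$ and $v=u$ in $(H4)$(b) gives $-\<A(u),u\>\le C_RG(u)$, so $\|B(u)\|_2^2\le CG(u)$. Finally, for $w$ in a small ball of $V$ centred at $0$, $(H4)$ gives
$$-\<A(u),w\>\le N(\|u\|_V)+N^*(\|A(w)\|_{V^*})+C\big(G(u)+G(w)\big)\le CG(u).$$

(2) Let $\delta=\min\{1,(4C_{2R}R^2)^{-1}\}$ and $w=(1+\delta)v$. By $(H2)$,
\begin{align*}
Q(u)-2\<A(u),w\>\le{}& C_{2R}G(u)|u-w|^2-Q(w)+2\<A(w),u\>\\
&+2(B(u),B(w))_2+9R^2C_{2R}G(w).
\end{align*}
The first term on the right is at most $2C_{2R}G(u)|u-v|^2+\frac\delta2G(u)$. The other four add up to at most $\frac\delta4G(u)+C_vf$. This follows from part (1) and from
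$$L\<A(w),u\>\le N(\|u\|_V)+N^*(L\|A(w)\|_{V^*})$$
with $L$ large. The left side equals
$$(1+\delta)\big(Q(u)-2\<A(u),v\>\big)+\delta G(u)-\delta f(2+|u|^2).$$
Dividing by $1+\delta$ gives \eqref{strict} with $c=\delta/8$.
\end{proof}

\begin{lem}\label{L2}
For $k\in\N$ and any $\F_0$-measurable initial value in $H_k$, equation \eqref{gal} has a unique solution. If $X^n$ are solutions of arbitrary levels whose initial values are bounded in probability, then
$$\sup_{t\le T}|X^n_t|+\int_0^TG(t,X_t^n)\,\d t$$
is bounded in probability for each $T$.
\end{lem}

\begin{proof}
Fix $z$ and let $u_j\to u$ in $V$. The sequence $A(u_j)$ is bounded. By $(H2)$, any weak cluster point $a$ satisfies $\<a-A(v),u-v\>\le C|u-v|^2$ for $v$ near $u$. Taking $v=u-sw$ and $s\downarrow0$ gives $a=A(u)$. Then $(H2)$ gives $B(u_j)\to B(u)$. So the coefficients of \eqref{gal} are continuous on $H_k$.

Balls of $H_k$ are compact in $V$. On each such ball, Lemma \ref{L1} bounds the drift, the squared diffusion coefficient and the monotonicity constant by a multiple of $f$. Also $Q\le f(1+|\cdot|^2)$. These are the hypotheses of Krylov's theorem on finite-dimensional equations \cite[Theorem 3.1.1]{PR}, which gives a unique global strong solution.

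By \eqref{en}, at any level the process
$$S_t=e^{-\int_0^tf}(2+|X_t|^2)+\int_0^te^{-\int_0^sf}G(s,X_s)\,\d s$$
is a nonnegative local supermartingale. Hence $\P(\sup_tS_t>L^2)\le\P(S_0>L)+1/L$, and the second assertion follows.
\end{proof}

We now put $(H2)$ and $(H4)$(b) in bilinear form. Fix $R\in\N$, and take $\kappa$ and $c$ from Lemma \ref{L1}. Let
$$\mathcal V=\R\times V\times\R,\qquad\mathcal H=\R\times H\times\R,\qquad\mathcal V'=\R\times V^*\times\R .$$
On $\mathcal V'\times\mathcal V$ and on $\mathcal H\times\mathcal H$ define
$$[(x_0,x,x_1),(y_0,y,y_1)]=x_0y_1+x_1y_0-2\<x,y\>.$$
With $\ell(u)=(1,u,|u|^2)$ we have $[\ell(u),\ell(v)]=|u-v|^2$.

The space $\mathcal X=\mathcal V\times\mathcal H\times V^*\times\R\times L_2(U;H)$ is separable and reflexive. We write its elements as
$$\Theta=(\Xi,\Psi,a,p,\zeta),\qquad\Xi=(\lambda,\xi,q),$$
and denote the first coordinate of $\Psi$ by $g$. Primes and indices on $\Theta$ carry over to its components. Put
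$$Y=(0,a,p)-\kappa\Psi\in\mathcal V',\qquad\Gamma(\Theta,\Theta')=-[Y,\Xi']-[Y',\Xi]+2(\zeta,\zeta')_2 .$$
For $u\in V$ and $r\ge0$ let
$$\Theta(z,u,r)=\big(\ell(u),\ G(z,u)\ell(u),\ A(z,u),\ Q(z,u)-r,\ B(z,u)\big).$$
For this element, $[Y,\ell(v)]+r$ is the left side of \eqref{strict}. Consequently
\begin{multline}\label{gam}
\Gamma\big(\Theta(z,u,r),\Theta(z,v,r')\big)=\kappa\big(G(u)+G(v)\big)|u-v|^2+r+r'\\
-2\<A(u)-A(v),u-v\>-\|B(u)-B(v)\|_2^2 .
\end{multline}

Let $\C_z$ be the closed convex cone generated by the elements $\Theta(z,u,r)$ with $|u|\le R$ and $0\le r\le\|B(z,u)\|_2^2$. Let $\C$ be the closed convex cone generated by all the $\C_z$. The following inequalities hold for generators, by Lemma \ref{L1}, $(H4)$(b) and $(H2)$. They extend to the cones by convexity and continuity. For $\Theta,\Theta'\in\C$,
\begin{gather}
|\xi|\le R\lambda,\qquad\|\Theta\|_{\mathcal X}\le Cg,\qquad-\<a,\xi\>\le Cg\lambda,\label{c1}\\
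[Y,\Xi']+[Y',\Xi]\le C(g\lambda'+g'\lambda).\label{c2}
\end{gather}
For $\Theta,\Theta'\in\C_z$ with the same $z$,
\begin{equation}\label{c3}
\Gamma(\Theta,\Theta')\ge[\Psi,\Xi']\ge[\Xi,\Xi']\ge0 .
\end{equation}
The next lemma is Minty's argument in this notation.

\begin{lem}\label{L3}
Let $\Theta\in\C_z$ satisfy $\Gamma(\Theta,\Theta)=0$ and $\lambda>0$. Put $x=\xi/\lambda$. Then
$$\Xi=\lambda\ell(x),\qquad(a,p,\zeta)=\lambda\big(A(z,x),Q(z,x),B(z,x)\big).$$
\end{lem}

\begin{proof}
We may assume $\lambda=1$. By \eqref{c3}, $2(q-|x|^2)=[\Xi,\Xi]=0$, so $\Xi=\ell(x)$. The quadratic function $v\mapsto[\Psi,\ell(v)]$ is nonnegative on $H$, and it vanishes at $x$ by \eqref{c3}. Hence it equals $g|v-x|^2$. Now $\Gamma(\Theta,\Theta)=0$ reads $p=2\<a,x\>+\|\zeta\|_2^2$.

By \eqref{gam} and the choice of $\kappa$, we have $\Gamma(\Theta,\Theta(z,v,0))\ge0$ whenever $v\in V$ and $|v|\le2R$. That is,
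$$2\<a-A(v),x-v\>+\|\zeta-B(v)\|_2^2\le\kappa\big(g+G(v)\big)|x-v|^2 .$$
Taking $v=x$ gives $\zeta=B(x)$. Next take $v=x-sw$, divide by $s$ and let $s\downarrow0$. Since $G$ is locally bounded, $(H1)$ gives $a=A(x)$. Hence $p=Q(x)$.
\end{proof}

We attach a weight to each solution $X$ of level $k$. Given $j\in\N\cup\{\infty\}$, put $\chi(s)=\min\{1,(R-s)^+\}$ and
\begin{gather*}
\vartheta_t=\sup_{s\le t}|X_s-P_jX_s|^2,\\
\lambda_t=\chi\Big(t\vee\sup_{s\le t}|X_s|\Big)\exp\Big(-\kappa\int_0^tG(s,X_s)\,\d s-\vartheta_t\Big),\qquad
\Theta_t=\lambda_t\Theta(t,X_t,r_t).
\end{gather*}
The process $\lambda$ is continuous and nonincreasing, takes values in $[0,1]$, and vanishes for $t\ge R$. It is the first coordinate of $\Theta$, and $\Theta(z)\in\C_z$ a.e. We have
$$\d\lambda=-\kappa g\,\d t-\d\nu,$$
where $\nu$ is continuous and nondecreasing, $\nu_0=0$, $\d\nu\ge\lambda\,\d\vartheta$, and $|X|\le R$ on the support of $\d\nu$. In particular
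\begin{equation}\label{mass}
\int_0^\infty g\,\d t+\nu_\infty\le1,\qquad\lambda f\le\tilde f:=fe^{-\int_0^\cdot f},\qquad\int_0^\infty\tilde f\,\d t\le1 .
\end{equation}
The product rule and \eqref{en} give
\begin{align}
\d\xi&=P_ka\,\d t+X\,\d\lambda+\lambda\sigma\,\d W,\label{dxi}\\
\d\Xi&=P_kY\,\d t-\ell(X)\,\d\nu+\Sigma\,\d W,\qquad\Sigma=\lambda(0,\sigma,2\sigma^*X).\label{dXi}
\end{align}
Here $P_k$ acts on the middle coordinate, and $\|\Sigma\|_2^2\le Cg$. For $t<0$ we set $\Xi_t=\Xi_0$ and $\F_t=\F_0$, and we let all integrands vanish.

\begin{lem}\label{L4}
For every $\ep>0$,
$$\int_0^\infty\E\big|\xi_t-\E(\xi_t\,|\,\F_{t-\ep})\big|^2\d t\le C\ep .$$
This also holds, with $r=0$ and $j=k=\infty$, for a solution that is not known to satisfy \eqref{ito}.
\end{lem}

\begin{proof}
The proof uses \eqref{dxi} but not \eqref{dXi}. Fix $0\le s<t$. For $\tau\ge s$ and $\delta>0$ put
$$\hat\Theta_\tau=\E\Big(\frac1\delta\int_\tau^{\tau+\delta}\Theta_{\tau'}\,\d\tau'\,\Big|\,\F_s\Big).$$
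Averages and conditional expectations preserve closed convex sets, so $\hat\Theta_\tau\in\C$ almost surely. The map $\tau\mapsto\hat\xi_\tau$ is continuously differentiable in $L^2(\Omega;H)$, with derivative $\delta^{-1}\E(\xi_{\tau+\delta}-\xi_\tau\,|\,\F_s)$. Also $P_k\hat\xi_\tau=\hat\xi_\tau$. Hence \eqref{dxi} and \eqref{c1} give
$$\frac12\frac{\d}{\d\tau}\E|\hat\xi_\tau|^2\ge\E\<\hat a_\tau,\hat\xi_\tau\>-\frac{R^2}\delta\E(\lambda_\tau-\lambda_{\tau+\delta})\ge-\frac C\delta\E(\lambda_\tau-\lambda_{\tau+\delta}).$$
Integrate over $[s,t]$ and let $\delta\to0$. Since $\xi$ and $\lambda$ are bounded and continuous, we get
$$\E|\E(\xi_t\,|\,\F_s)|^2\ge\E|\xi_s|^2-C\,\E(\lambda_s-\lambda_t).$$
So the integrand in the lemma is at most $\E(|\xi_t|^2-|\xi_{t-\ep}|^2)+C\,\E(\lambda_{t-\ep}-\lambda_t)$. The integral of this expression is $-\ep\E|\xi_0|^2+C\ep\E\lambda_0\le C\ep$.
\end{proof}

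The following lemma is the main step. Write $\mu_T$ for the measure $\d t\otimes\P$ on $[0,T]\times\Omega$.

\begin{lem}\label{L5}
Let $X^n$ be solutions of levels $k_n\to\infty$, where $k_n=\infty$ is allowed. Suppose that $X_0^n\to X_0$ in probability, and let $j_n\to\infty$. Then there are a subsequence and a progressively measurable $V$-valued process $\bar X$ such that the following hold for every $T$.
\begin{enumerate}
\item[(a)] In $\mu_T$-measure, for all $e\in V$ and $h\in L_2(U;H)$,
\begin{gather*}
|X^n-\bar X|\to0,\qquad Q(\cdot,X^n)-r^n\to Q(\cdot,\bar X),\\
\<A(\cdot,X^n)-A(\cdot,\bar X),e\>\to0,\qquad(B(\cdot,X^n)-B(\cdot,\bar X),h)_2\to0 .
\end{gather*}
\item[(b)] If $\mu_T(E_n)\to0$, then $\int_0^T\one_{E_n}G(t,X^n_t)\,\d t\to0$ in probability.
\item[(c)] $\sup_{t\le T}|X_t^n-P_{j_n}X_t^n|\to0$ in probability.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $R\in\N$. The objects built above from $X^n$ and $j_n$ carry the index $n$. Symbols without an index will denote limits.

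\emph{Step 1: weak limits.} We use two standard facts on a finite measure space.
\begin{itemize}
\item An $L^1$-bounded sequence has a subsequence that becomes uniformly integrable after the removal of sets $S_n$ whose measures tend to zero \cite[Section 5.2]{AK}.
\item A bounded, uniformly integrable set of functions with values in a reflexive space is relatively weakly compact in $L^1$ \cite[Theorem IV.2.1]{DU}.
\end{itemize}
Apply the first fact to $g^n$, on $[0,R]\times\Omega$ with the progressive $\sigma$-field. By \eqref{c1} and the second fact, along a subsequence,
$$\Theta^n\one_{S_n^c}\to\Theta\quad\text{weakly in }L^1(\mathcal X).$$
By Mazur's lemma, suitable convex combinations converge in norm and almost everywhere. So $\Theta(z)\in\C_z$ a.e., and $\int g\,\d t\le1$ a.s.

The sequences $\Xi^n$ and $\Sigma^n$ are bounded in $L^2$. We may therefore assume that $\Xi^n\to\Xi$ and $\Sigma^n\to\Sigma=(0,\zeta,\varrho)$ weakly in $L^2$. The middle coordinate of $\Sigma$ is $\zeta$ because $P_k$ and $\tilde P_k$ converge strongly to the identities. The limit $\lambda$ has a nonincreasing version with values in $[0,1]$. The initial values $\Xi^n_0$ converge in $L^2$ to $\Xi_0:=\chi(|X_0|)\ell(X_0)$. Put $M=\int_0^\cdot\Sigma\,\d W$.

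For $\ep\in\{1,\frac12,\frac13,\dots\}$, the processes
\begin{gather*}
\Phi_t^{n,\ep}=\int_{t-\ep}^{t+\ep}Y^n\one_{S_n}\d s,\qquad
\gamma_t^{n,\ep}=\int_{t-\ep}^{t+\ep}g^n\one_{S_n}\d s,\qquad
\Upsilon_t^{n,\ep}=\int_{t-\ep}^{t+\ep}\ell(X^n)\,\d\nu^n
\end{gather*}
are uniformly bounded in $\mathcal V'$, $\R$ and $\mathcal H$ respectively, by \eqref{mass}. We may assume that they converge weakly$^*$ in $L^\infty$ to $\Phi^\ep$, $\gamma^\ep$ and $\Upsilon^\ep$. By a diagonal argument, one subsequence serves for all these $\ep$ and all $R$.

\emph{Step 2: doubling the time variable.} Integrate \eqref{dXi} over $[t-\ep,t+\ep]$. Test with bounded processes taking values in $\R\times H_k\times\R$, and let $n\to\infty$. Since $\bigcup_kH_k$ is dense in $V$, we obtain, a.e.\ in $\mathcal V'$,
$$\Xi_{t+\ep}-\Xi_{t-\ep}=\int_{t-\ep}^{t+\ep}Y_s\,\d s+\Phi^\ep_t-\Upsilon_t^\ep+M_{t+\ep}-M_{t-\ep}.$$
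Pair this identity with $\Xi\in L^1(\mathcal V)\cap L^\infty(\mathcal H)$. By the symmetry of the bracket,
$$\int_0^\infty[\Xi_{t+\ep}-\Xi_{t-\ep},\Xi_t]\,\d t=-\int_0^\ep[\Xi_t,\Xi_0]\,\d t .$$
By adaptedness, $\E[M_{t+\ep}-M_t,\Xi_t]=0$. Therefore
\begin{equation}\label{key}
\frac1\ep\E\int_0^\infty\big([\Upsilon^\ep,\Xi]-[\Phi^\ep,\Xi]\big)\d t=I_1^\ep+I_2^\ep+I_3^\ep,
\end{equation}
where
\begin{gather*}
I_1^\ep=\frac1\ep\E\int_0^\ep[\Xi_t,\Xi_0]\,\d t,\qquad
I_2^\ep=\frac1\ep\E\int_0^\infty\!\!\int_{t-\ep}^{t+\ep}[Y_s,\Xi_t]\,\d s\,\d t,\\
I_3^\ep=\frac1\ep\E\int_0^\infty[M_t-M_{t-\ep},\Xi_t]\,\d t .
\end{gather*}

\emph{Step 3: the right side of \eqref{key}.} Let $v$ be a simple $\F_0$-measurable random variable with values in $\bigcup_kH_k$ and $|v|\le R$. Pair \eqref{dXi} with $\ell(v)$ and use \eqref{strict}. For large $n$ this gives
$$\E\lambda_t^n|X_t^n-v|^2\le\E\lambda_0^n|X_0^n-v|^2+C_v\E\int_0^t\tilde f\,\d s .$$
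Moreover,
$$[\Xi^n_t,\Xi_0]\le2\lambda_t^n|X^n_t-v|^2+2\chi(|X_0|)|X_0-v|^2 .$$
Hence $\limsup_{\ep\to0}I_1^\ep\le4\E\chi(|X_0|)|X_0-v|^2$. This can be made arbitrarily small by the choice of $v$, so $\limsup I_1^\ep\le0$.

The integral $I_2^\ep$ converges absolutely, because $\int\|Y\|_{\mathcal V'}\d s\le C$ almost surely. By Fubini's theorem,
$$I_2^\ep=\frac1\ep\int_0^\ep\E\int_0^\infty\big([Y_t,\Xi_{t+\tau}]+[Y_{t+\tau},\Xi_t]\big)\d t\,\d\tau .$$
Translations are continuous in $L^1$, so the inner integrand tends in measure to $2[Y_t,\Xi_t]$ as $\tau\to0$. By \eqref{c2} it is bounded above by $C(g_t+g_{t+\tau})$, which converges in $L^1$. Fatou's lemma gives
$$\limsup_{\ep\to0}I_2^\ep\le2\E\int_0^\infty[Y,\Xi]\,\d t\in[-\infty,\infty).$$

To treat $I_3^\ep$, take a progressive integrand $h$ with $\|h\|^2:=\E\int_0^\infty\|h\|_2^2\,\d t<\infty$. Put $m=\int_0^\cdot h\,\d W$ and
$$I_\ep(y,h)=\frac1\ep\E\int_0^\infty(y_t,m_t-m_{t-\ep})\,\d t,\qquad o_\ep(h)=\E\sup_t|m_t-m_{t-\ep}| .$$
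Then $o_\ep(h)\to0$ as $\ep\to0$, and $I_3^\ep=I_\ep(\lambda,\varrho)-2I_\ep(\xi,\zeta)$. We may subtract any $\F_{t-\ep}$-measurable quantity from $y_t$ without changing $I_\ep(y,h)$. We do so in three ways.
\begin{itemize}
\item Subtracting $\lambda^n_{t-\ep}$ from $\lambda_t^n$ gives $|I_\ep(\lambda^n,\varrho)|\le o_\ep(\varrho)$.
\item Subtracting $\E(\xi^n_t\,|\,\F_{t-\ep})$ from $\xi^n_t$ gives $|I_\ep(\xi^n,h)|\le C\|h\|$, by Lemma \ref{L4} and the Cauchy--Schwarz inequality.
\item The finite variation part of $P_k\xi^n$ has total variation bounded by a constant $C(k)$, by \eqref{dxi}, \eqref{c1} and \eqref{mass}. Subtracting $\xi^n_{t-\ep}$ and using It\^o's isometry gives, for $k_n\ge k$,
$$\Big|I_\ep(\xi^n,P_k\zeta)-\E\int_0^\infty(\lambda^n\sigma^n,P_k\zeta)_2\,\d t\Big|\le C(k)\,o_\ep(P_k\zeta).$$
\end{itemize}
Use the second bound with $h=\zeta-P_k\zeta$. Let $n\to\infty$, then $\ep\to0$, and then $k\to\infty$. The result is $I_3^\ep\to-2\|\zeta\|^2$. Altogether,
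\begin{equation}\label{rhs}
\limsup_{\ep\to0}\,(I_1^\ep+I_2^\ep+I_3^\ep)\le-\E\int_0^\infty\Gamma(\Theta,\Theta)\,\d t .
\end{equation}

\emph{Step 4: the left side of \eqref{key}.} Fix $v\in V$ with $|v|\le R$. By \eqref{strict}, $[Y^n,\ell(v)]\le C_v\tilde f-cg^n$. Since $\E\int\tilde f\one_{S_n}\d t\to0$, it follows that $[\Phi^\ep,\ell(v)]\le-c\gamma^\ep$ a.e. As $V$ is separable, this holds a.e.\ for all such $v$ at once. Now $\Xi$ lies in the closed convex cone of $\mathcal V$ generated by these $\ell(v)$. Hence
$$-[\Phi^\ep,\Xi]\ge c\gamma^\ep\lambda\ge0\quad\text{a.e.}$$
Also $[\Upsilon^\ep,\Xi]\ge0$. Comparing with \eqref{rhs} and \eqref{c3}, we conclude that
\begin{equation}\label{zero}
\Gamma(\Theta,\Theta)=0\ \text{ a.e.},\qquad
\lim_{\ep\to0}\frac1\ep\E\int_0^\infty\big(\gamma^\ep\lambda+[\Upsilon^\ep,\Xi]\big)\d t=0 .
\end{equation}

Fix $T$, let $R\ge T+3$, and put $\Lambda=\int_{T+1}^{T+2}\lambda_t\,\d t$. Since $\lambda$ is nonincreasing, $\ep^{-1}\int_s^{s+\ep}\lambda_t\,\d t\ge\Lambda$ for $s\le T$. Therefore
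$$\frac1\ep\E\int_0^\infty\gamma^{n,\ep}\lambda\,\d t\ge\E\,\Lambda\int_0^Tg^n\one_{S_n}\d s .$$

Next write $\Pi_n=I-P_{j_n}$. For $|u|\le R$ we have
$$[\ell(u),\Xi]\ge\lambda|\Pi_nu|^2-2R|\Pi_n\xi|,$$
as one checks on generators. Recall that $\d\nu^n\ge\lambda^n\d\vartheta^n$, and that $\d\vartheta^n$ is carried by the set where $|\Pi_nX^n|^2=\vartheta^n$. Hence
$$\frac1\ep\E\int_0^\infty[\Upsilon^{n,\ep},\Xi]\,\d t\ge\frac12\E\,\Lambda\lambda_T^n\big((\vartheta_T^n)^2-(\vartheta_0^n)^2\big)-\frac{2R}\ep\E\int_0^\infty|\Pi_n\xi|\,\d t .$$
The last term tends to zero as $n\to\infty$. Let $n\to\infty$ and then $\ep\to0$ in both lower bounds. By \eqref{zero},
\begin{equation}\label{slack}
\E\,\Lambda\int_0^Tg^n\one_{S_n}\d s\to0,\qquad\E\,\Lambda\lambda_T^n\big((\vartheta_T^n)^2-(\vartheta_0^n)^2\big)\to0 .
\end{equation}

\emph{Step 5: removing the weights.} Put
$$\pi_R=\sup_n\P\Big(\sup_{t\le T+2}|X^n_t|>R-1\Big).$$
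By Lemma \ref{L2}, $\pi_R\to0$ as $R\to\infty$, and
$$\lim_{\delta\to0}\sup_n\P(\lambda^n_{T+2}<\delta)\le\pi_R .$$
Weak convergence gives $\E\one_{\{\Lambda=0\}}\lambda^n_{T+2}\to0$, so $\P(\Lambda=0)\le\pi_R$. Thus, for random variables $Z_n\ge0$ and every $\delta>0$,
\begin{equation}\label{unw}
\Lambda\lambda_T^nZ_n\to0\text{ in probability}\quad\Longrightarrow\quad\limsup_n\P(Z_n>\delta)\le2\pi_R .
\end{equation}

Since $\vartheta^n_0\to0$ in probability and $R$ is arbitrary, \eqref{slack} and \eqref{unw} give (c). They also give (b), because
$$\Lambda\lambda^n_T\int_0^T\one_{E_n}G(t,X^n_t)\,\d t\le\Lambda\int_0^Tg^n\one_{S_n}\d t+\int_0^Tg^n\one_{E_n\setminus S_n}\d t$$
and the sequence $g^n\one_{S_n^c}$ is uniformly integrable.

\emph{Step 6: proof of (a).} Put $x=x^R=\xi/\lambda$ where $\lambda>0$, and $x=0$ elsewhere. Let $\phi_z(\Theta')$ be one of the linear functionals
$$[\Xi',\ell(x)],\quad\pm\<a'-\lambda'A(z,x),e\>,\quad\pm(\zeta'-\lambda'B(z,x),h)_2,\quad\pm(p'-\lambda'Q(z,x)).$$
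For $\delta>0$ let
$$D_n=\{z:\phi_z(\Theta(z,X^n,r^n))>\delta\},\qquad E_n=D_n\cap\{\lambda>0\}.$$
Let $\Theta'$ be the weak $L^1$-limit of any weakly convergent subsequence of $\Theta^n\one_{E_n\setminus S_n}$. By Mazur's lemma, for a.e.\ $z$ both $\Theta'$ and $\Theta-\Theta'$ belong to $\C_z$, and $\phi_z(\Theta')\ge\delta\lambda'$. By \eqref{c3} and \eqref{zero},
$$\Gamma(\Theta',\Theta')=0,\qquad[\Xi',\Xi]=0 .$$
Where $\lambda'>0$, Lemma \ref{L3} applies to both $\Theta$ and $\Theta'$. The second equality then shows that $\xi'/\lambda'=x$. So $\phi_z(\Theta')=0$ there, which contradicts $\phi_z(\Theta')\ge\delta\lambda'$. Hence $\lambda'=0$ a.e., and therefore $\E\int\lambda^n\one_{E_n}\d t\to0$.

On $\{\Lambda>0\}$ we have $\lambda>0$ on $[0,T]$. So \eqref{unw} applies to $Z_n=\int_0^T\one_{D_n}\d t$ and gives
\begin{equation}\label{meas}
\limsup_n\mu_T(D_n)\le2T\pi_R .
\end{equation}
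For the first functional, $D_n=\{|X^n-x^R|^2>\delta\}$. Letting $R\to\infty$ shows that $X^n$ is Cauchy in measure. Its limit $\bar X$ satisfies $\mu_T(\bar X\ne x^R)\le2T\pi_R$, so it has a $V$-valued version. Applying \eqref{meas} to the other functionals, and letting $R\to\infty$, gives the rest of (a).
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T1}.}
(1) Existence. Let $X^n$ be as in Lemma \ref{L5}. The Galerkin solutions are one such sequence. We show that a subsequence converges, in probability in every $C([0,T];H)$, to an energy solution starting at $X_0$.

First, for every $\delta>0$,
\begin{equation}\label{tail}
\lim_{j\to\infty}\limsup_n\P\Big(\sup_{t\le T}|X^n_t-P_jX^n_t|>\delta\Big)=0 .
\end{equation}
Otherwise there would be a subsequence $X^{n_j}$ for which the $j$-th of these probabilities stays bounded away from zero. This contradicts (c) for that subsequence.

Now pass to a subsequence as in Lemma \ref{L5}, along which the first two limits in (a) hold a.e. Write $G^n=G(\cdot,X^n)$. By Lemmas \ref{L1} and \ref{L2} and Fatou's lemma, $|\bar X|$ is essentially bounded on $[0,T]$ and $\int_0^T|Q(t,\bar X_t)|\,\d t<\infty$, almost surely. Hence $\int_0^TG(t,\bar X_t)\,\d t<\infty$ almost surely.

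Property (b) gives the following form of Vitali's theorem.
\begin{quote}
(V) Let $n'=n'(n)$ be strictly increasing. Suppose that $w^n\to0$ in $\mu_T$-measure and $|w^n|\le Z_n(G^n+G^{n'}+G(\cdot,\bar X))$, where the random variables $Z_n$ are bounded in probability. Then $\int_0^T|w^n|\,\d t\to0$ in probability.
\end{quote}
To see this, apply (b) to $E_n=\{|w^n|>\delta_n\}$, with $\delta_n\to0$ slowly enough.

Let $y^n$ be either $(X^n,e_i)$, for a fixed $i$, or $|X^n|^2$. Write $\d y^n=\mathsf a^n\d t+\mathsf b^n\d W$. Define $(\mathsf a,\mathsf b)$ in these two cases as
$$\big(\<A(\cdot,\bar X),e_i\>,\ B(\cdot,\bar X)^*e_i\big)\qquad\text{and}\qquad\big(Q(\cdot,\bar X),\ 2B(\cdot,\bar X)^*\bar X\big).$$
By (a), Lemma \ref{L1} and (V), $\int_0^T|\mathsf a^n-\mathsf a|\,\d t\to0$ in probability. Hence the local martingales $m^n=\int_0^\cdot\mathsf b^n\d W$ converge in measure.

Take any strictly increasing $n'=n'(n)$ and put $\Delta=m^n-m^{n'}$. Then $\sup_{t\le T+1}|\Delta_t|$ is bounded in probability, and $G^n$ is bounded in measure. So (V) gives
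$$\int_0^{T+1}\Delta^2\|\mathsf b^n-\mathsf b^{n'}\|_U^2\,\d t\to0\quad\text{in probability}.$$
Averaging It\^o's formula for $\Delta_t^2$ over $t\in[T,T+1]$, we obtain
$$\int_0^T\|\mathsf b^n-\mathsf b^{n'}\|_U^2\,\d t\le\int_T^{T+1}\Delta_t^2\,\d t+2\sup_{t\le T+1}\Big|\int_0^t\Delta\,\d\Delta\Big|\to0$$
in probability. The same argument applies to every subsequence, so $\mathsf b^n$ is Cauchy in probability in $L^2(0,T;U)$. By (a), and since $B(\cdot,X^n)$ is bounded in measure, each coordinate of $\mathsf b^n$ converges in measure to the corresponding coordinate of $\mathsf b$. So the limit is $\mathsf b$. Thus
$$y^n\to\lim_ny_0^n+\int_0^\cdot\mathsf a\,\d t+\int_0^\cdot\mathsf b\,\d W\quad\text{uniformly on $[0,T]$, in probability.}$$
Together with \eqref{tail}, this shows that $X^n$ converges in probability in $C([0,T];H)$. The limit $X$ is continuous and adapted, and it equals $\bar X$ a.e. The limits just computed are the coordinates of \eqref{SEE} and the identity \eqref{ito}.

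(2) Uniqueness and convergence. Let $X$ and $X'$ be energy solutions with the same initial value. Enlarge $\Omega$ and $\F_0$ by an independent sequence of fair coin tosses. The hypotheses remain valid. Put $X^n=X$ if the $n$-th toss is heads, and $X^n=X'$ otherwise. These are energy solutions, so by part (1) a subsequence is Cauchy in probability in $C([0,T];H)$. On the other hand, for $n\ne n'$ and $\delta>0$,
$$\P\Big(\sup_{t\le T}|X^n_t-X_t^{n'}|>\delta\Big)=\frac12\P\Big(\sup_{t\le T}|X_t-X_t'|>\delta\Big).$$
Hence $X=X'$. This proves (i). Since part (1) applies to every subsequence, (ii) follows.

(3) It\^o's formula. Assume the hypothesis of (iii). Then $|\<a,\xi\>|\le Cg\lambda$ on $\C$. Let $X$ be any solution, and define $\lambda$ and $\Theta$ with $r=0$ and $j=k=\infty$. Put $\Theta_t^\ep=\ep^{-1}\int_t^{t+\ep}\Theta_s\,\d s\in\C$. By \eqref{dxi},
\begin{equation}\label{reg}
|\xi_T^\ep|^2-|\xi_0^\ep|^2=2\int_0^T\<a^\ep,\xi^\ep\>\,\d t+\frac2\ep\int_0^T\Big(\xi_t^\ep,\int_t^{t+\ep}X\,\d\lambda\Big)\d t+2J_\ep(\zeta),
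\end{equation}
where
$$J_\ep(h)=\frac1\ep\int_0^T\Big(\xi_t^\ep,\int_t^{t+\ep}h\,\d W\Big)\d t .$$
Pathwise, $\<a^\ep,\xi^\ep\>\to\<a,\xi\>$ a.e. Moreover $|\<a^\ep,\xi^\ep\>|\le Cg^\ep$, and $g^\ep\to g$ in $L^1$. So the first term on the right of \eqref{reg} tends to $2\int_0^T\<a,\xi\>\,\d t$. By continuity, the second tends to $2\int_0^T(\xi,X)\,\d\lambda$.

Identity \eqref{reg} also holds for $P_k\xi$. Comparing it with the finite-dimensional It\^o formula gives
\begin{equation}\label{Jk}
2J_\ep(P_k\zeta)\to\int_0^T\|P_k\zeta\|_2^2\,\d t+2\int_0^T(\xi,P_k\zeta\,\d W)\quad\text{a.s.}
\end{equation}

We claim that $\E|J_\ep(h)|\le C\|h\|$, uniformly in $\ep$. Let $\eta_t$ be a progressive version of $\E(\xi_t^\ep\,|\,\F_t)$. By Jensen's inequality and Lemma \ref{L4}, $\int_0^T\E|\xi_t^\ep-\eta_t|^2\d t\le C\ep$. So $\xi^\ep-\eta$ contributes at most $C\|h\|$. The variables $(\eta_t,\int_t^{t+\ep}h\,\d W)$ are orthogonal at times at least $\ep$ apart, and $|\eta_t|\le R$. So the contribution of $\eta$ has second moment at most $2R^2\|h\|^2$. This proves the claim.

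Taking $h=\zeta-P_k\zeta$, we see that \eqref{Jk} holds in probability with $P_k$ removed. Hence
$$\d|\xi|^2=\big(2\<a,\xi\>+\|\zeta\|_2^2\big)\d t+2(\xi,X)\,\d\lambda+2(\xi,\zeta\,\d W).$$
Apply the product rule to $|X|^2=\lambda^{-2}|\xi|^2$ while $\lambda>0$, and let $R\to\infty$. This gives \eqref{ito}.

(4) Markov property. We may take $f$ constant. Let $X^{s,y}$ be the energy solution started from $y$ at time $s$. For $y\in H$ it is a limit of Galerkin solutions. Hence it is independent of $\F_s$, and the law of $X^{s,y}_{s+t}$ does not depend on $s$. For $\varphi\in C_b(H)$, the function $T_t\varphi(y)=\E\varphi(X_t^{0,y})$ is continuous by (ii). The identity
$$\E\big(\varphi(X_{s+t}^{s,Z})\,\big|\,\F_s\big)=T_t\varphi(Z)$$
holds for simple $\F_s$-measurable $Z$ by uniqueness, and then for all $\F_s$-measurable $Z$ by (ii). Take $Z=X_s$. \qed

\section{Application to examples}

We begin with a criterion for $(H4)$. Corollary \ref{C1} follows from it, with $A_1=0$, $f=K+1$ and $N(s)=s^\alpha$.

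\begin{lem}\label{crit}
Assume $(H1)$--$(H3)$. Let $A=A_0+A_1$, where $A_0$ does not depend on $z$. Suppose that either $A_1=0$, or $N(s)=s^\alpha$ with $\alpha>1$ and
$$\|A_1(z,v)\|_{V^*}^{\alpha/(\alpha-1)}\le C_R\big(f(z)+\|v\|_V^\alpha\big),\qquad|v|\le R .$$
If $A_0\ne0$, suppose also that $A_0$ is locally bounded and that $\|B(z,v)\|_2^2\le C_RG(z,v)$ for $|v|\le R$. Then:
\begin{enumerate}
\item[(1)] Condition $(H4)$ holds.
\item[(2)] If $A_0$ is odd, in particular if $A_0=0$, the hypothesis of Theorem \ref{T1}(iii) holds.
\item[(3)] The local boundedness of $A_0$ is automatic if, for one $z$, the left side of $(H2)$ is bounded above on bounded subsets of $V\times V$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Condition $(H4)$(a) is immediate. Put $\mathcal G=G(z,u)+G(z',v)$. Let $z''\in\{z,z'\}$ and $w,w'\in\{\pm u,\pm v\}$. By Young's inequality and $(H3)$,
$$|\<A_1(z'',w),w'\>|\le C\mathcal G .$$
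This settles (1) and (2) when $A_0=0$.

In general we have $-2\<A(z,u),u\>\le G(z,u)+\|B(z,u)\|_2^2\le C\mathcal G$, and the same bound holds at $(z',v)$. So $-\<A_0u,u\>$ and $-\<A_0v,v\>$ are at most $C\mathcal G$. Hence
$$G(z,v)\le(2+R^2)f(z)-2\<A(z,v),v\>\le C\mathcal G .$$
Now $(H2)$ at the point $z$ gives
$$-\<A_0u,v\>-\<A_0v,u\>\le-\<A_0u,u\>-\<A_0v,v\>+C\mathcal G\le C\mathcal G,$$
and $(H4)$(b) follows.

(2) If $A_0$ is odd, the same argument gives $G(z,-v)\le C\mathcal G$. We may therefore replace $v$ by $-v$ in the last display.

(3) This is the classical argument for monotone operators. Fix that $z$, and let $u_j\to u$ in $V$. For $w\in V$, apply the assumption to the pair $(u_j,u+w)$. It gives
$$-\<A(u_j),w\>\le C_w+\|A(u_j)\|_{V^*}\|u_j-u\|_V .$$
By the uniform boundedness principle, $\|A(u_j)\|_{V^*}\le C(1+\|A(u_j)\|_{V^*}\|u_j-u\|_V)$. So $A(u_j)$ is bounded, and hence so is $A_0u_j$.
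\end{proof}

In the two examples, $B_0:H\to L_2(U;H)$ is Lipschitz, and $\beta,\beta^1,\beta^2,\dots$ are independent real Wiener processes that are also independent of $W$.

\begin{exa}[Burgers type equations with arbitrary growth]
Let $I\subset\R$ be an open interval, bounded or not. Put $V=W_0^{1,2}(I)$ and $H=L^2(I)$, and consider
$$\d X=\Big(m(|\partial X|^2)\,\partial^2X+\partial\big(\varphi(X)\big)+\psi(X)\Big)\d t+b\,\partial X\,\d\beta+B_0(X)\,\d W .$$
Here $|\partial X|$ is the $L^2$-norm of the spatial derivative. Assume that $m$ is continuous and nondecreasing on $[0,\infty)$, and that $b\in\R$ satisfies $b^2<2m(0)$. Assume that $\varphi,\psi\in C^1(\R)$ vanish at $0$ and satisfy
$$|\varphi'(s)|\le C(1+s^2),\qquad\psi'(s)\le C(1+s^4),\qquad s\psi(s)\le Cs^2 .$$
Then (i), (ii) and (iv) of Theorem \ref{T1} hold. If $\psi$ is odd, the solution is unique among all solutions.
\end{exa}

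\begin{proof}
We have $\|u\|_\infty^2\le2|u||\partial u|$. So $A$ is hemicontinuous and bounded on bounded subsets of $V$. Put $\theta=2m(0)-b^2$. Since $\<\partial\varphi(u),u\>=0$, we have $G(u)\ge f+\theta|\partial u|^2$ for a large constant $f$. This gives $(H3)$ with $N(s)=s^2$, and also $\|B\|_2^2\le C_RG$.

The map $y\mapsto(m(|y|^2)-m(0))y$ is monotone on $L^2(I)$. So, with $w=u-v$ and $L=1+\|u\|_\infty^2+\|v\|_\infty^2$, the left side of $(H2)$ is at most
$$-\theta|\partial w|^2+CL|w||\partial w|+CL^2|w|^2\le C_R\big(1+|\partial u|^2+|\partial v|^2\big)|w|^2 .$$
Finally, $\|\partial\varphi(u)\|_{V^*}\le|\varphi(u)|\le C_R(1+\|u\|_V)$. So Lemma \ref{crit} applies with $A_1(u)=\partial\varphi(u)$.
\end{proof}

\begin{rem}
One may take $m(s)=e^s$ or $\psi(s)=-\sinh s$. Consider the bumps $v_j(x)=jv(j^2(x-x_0))$, where $x_0\in I$ and $v$ is a nonzero test function. Their $H$-norm is constant and their $V$-norm is of order $j^2$, while $-\<A(v_j),v_j\>$ grows at least exponentially in $j$. So no polynomial growth condition holds, even on balls of $H$. For unbounded $I$ the embedding $V\subset H$ is not compact either.
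\end{rem}

Next we consider a fluid whose power-law exponent varies in space. Let $d\in\{2,3\}$, and let $\mathcal O\subset\R^d$ be any open set. Let $p:\mathcal O\to[\frac{d+2}2,\infty)$ be bounded and measurable. Write $Dv$ for the symmetric gradient. Let $H$ and $V$ be the closures of the divergence-free test fields in the norms
$$\|v\|_{L^2}\qquad\text{and}\qquad\|v\|_{L^2}+\|Dv\|_{L^2}+\|Dv\|_{L^{p(\cdot)}}$$
respectively. The space $V$ is reflexive because $L^{p(\cdot)}$ is \cite[Section 3.4]{DHHR}. Let $P_H$ be the orthogonal projection of $L^2$ onto $H$. For $\nu>0$ put $S(x,D)=\nu(1+|D|^{p(x)-2})D$ and
$$\<A(u),w\>=-\int_{\mathcal O}S(x,Du):Dw\,\d x+\int_{\mathcal O}(u\otimes u):\nabla w\,\d x .$$

\begin{exa}[Fluids with a measurable exponent and transport noise]
Let $b_i$ be bounded measurable vector fields with $\sum_i\|b_i\|_\infty^2<\nu$. Then all conclusions of Theorem \ref{T1} hold for
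$$\d X=A(X)\,\d t+\sum_iP_H[(b_i\cdot\nabla)X]\,\d\beta^i+B_0(X)\,\d W .$$
\end{exa}

\begin{proof}
Put $\mathcal M(v)=\int|Dv|^{p(x)}\d x$ and $p_0=\frac{d+2}2$. On $V$ we have $\|\nabla v\|_{L^2}^2=2\|Dv\|_{L^2}^2$, and the convection term vanishes for $w=u$. So for a large constant $f$ and some $\theta>0$,
$$G(v)\ge f+\theta\big(\|Dv\|_{L^2}^2+\mathcal M(v)\big).$$
Since $\|Dv\|_{L^{p(\cdot)}}^2\le1+\mathcal M(v)$, condition $(H3)$ holds with $N(s)=s^2$.

Since $2\le p_0\le p(x)$, Korn's inequality on $\R^d$ gives $\|\nabla v\|_{L^{p_0}}^{p_0}\le CG(v)$. The Gagliardo--Nirenberg inequality gives
$$\int|w|^{2(d+2)/d}\,\d x\le C\|w\|_{L^2}^{4/d}\|\nabla w\|_{L^2}^2 .$$
By the inequalities of H\"older and Young, for every $\delta>0$,
\begin{equation}\label{conv}
\Big|\int(w\otimes w):\nabla v\,\d x\Big|\le\delta\|\nabla w\|_{L^2}^2+C_\delta G(v)\|w\|_{L^2}^2 .
\end{equation}
The convection term contributes $-2\int(w\otimes w):\nabla v\,\d x$ to $(H2)$, where $w=u-v$. So $(H2)$ follows from \eqref{conv}, the monotonicity of $D\mapsto|D|^{p(x)-2}D$, and the bound on the $b_i$.

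Pointwise, $|S(x,Du):Dv|\le S(x,Du):Du+S(x,Dv):Dv$. Combining this with \eqref{conv} for $w=u$, we get
$$|\<A(u),v\>|\le C_R\big(G(u)+G(v)\big)\qquad\text{for }\|u\|_{L^2}\le R .$$
This gives $(H4)$(b) with the absolute value. It also gives $(H4)$(a), since $G$ is bounded on balls of $V$. Dominated convergence gives $(H1)$.
\end{proof}

\begin{rem}
Suppose that $p\le p_1$ on one ball in $\mathcal O$ and $p\ge p_2>p_1$ on another. Test the conditions $(A3)$ and $(A4)$ of the Appendix on fields that are supported in one of these balls, bounded in $H$ and unbounded in $V$. The first condition forces $\alpha\le p_1$, and the second forces $\alpha\ge p_2$. So the earlier theorems do not apply in this triple. Martingale solutions for smaller, random and time-dependent exponents are studied in \cite{BG}. Such exponents are not covered here.
\end{rem}

\section{Appendix: The earlier monotonicity and growth conditions}

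The theorems of \cite{LR} and \cite{RSZ} assume $(H1)$ together with conditions of the following form, where $\alpha>1$, $\theta>0$ and $\beta\ge0$.
\begin{enumerate}
\item[$(A2)$] The left side of $(H2)$ is at most $(f+\eta(u)+\rho(v))|u-v|^2$, where
$$|\eta(v)|+|\rho(v)|\le C(1+\|v\|_V^\alpha)(1+|v|^\beta).$$
\item[$(A3)$] $Q(z,v)+\theta\|v\|_V^\alpha\le f(z)(1+|v|^2)$.
\item[$(A4)$] $\|A(z,v)\|_{V^*}^{\alpha/(\alpha-1)}\le(f(z)+C\|v\|_V^\alpha)(1+|v|^\beta)$.
\end{enumerate}
In \cite[Theorem 1.1]{LR} one also needs $\eta=0$, the bound $\|B(z,v)\|_2^2\le C(f+|v|^2)$, and moments $X_0\in L^p$ and $f\in L^{p/2}$ for some $p\ge\beta+2$. In \cite{RSZ} the function $\eta$ may be nonzero. There the embedding $V\subset H$ is compact, the coefficients are non-random, and $B$ is subject to further conditions.

None of these additional assumptions is needed for existence and uniqueness. Indeed, assume only $(H1)$ and $(A2)$--$(A4)$, and increase $f$ so that $f\ge1$. Then
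$$f+\theta\|v\|_V^\alpha\le G(z,v)\le C_R(f+\|v\|_V^\alpha),\qquad|v|\le R .$$
So $(H2)$ and $(H3)$ hold with $N(s)=s^\alpha$, and Lemma \ref{crit} applies with $A_0=0$. The integrability required in Definition \ref{def} becomes $X\in L^\alpha(0,T;V)$ almost surely. Theorem \ref{T1} therefore gives existence and uniqueness in this class. If $A$ does not depend on $z$ and $\|B\|_2^2\le C_RG$, then $(A4)$ can be deleted as well, with uniqueness among energy solutions.

The moment estimates in \cite[Lemmas 2.1 and 2.2]{LR} use only It\^o's formula, coercivity and the bound on $B$. Under the corresponding assumptions they remain valid for energy solutions, by \eqref{ito}. Theorem \ref{T1} does not include the existence results without uniqueness in \cite{RSZ}, or the local theory of \cite{AV}.

\end{document}
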